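\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GL}{\operatorname{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple Central Zeros of Triple Product $L$-Functions]
{Simple Central Zeros of Balanced Triple Product $L$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
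We show that the central derivative in the Gross--Kudla conjecture is nonzero for infinitely many triples of distinct newforms. For every newform $h$ of large prime level $N$ we evaluate, with a power saving, the average of $L'(\frac12,f\times g\times h)$ over newforms $f,g$ of level $N$ with balanced weights and root number $-1$. This gives $\gg N^{3/4-\epsilon}$ pairs $(f,g)$ with a simple central zero. We also prove an analogue of the theorem of Bump--Friedberg--Hoffstein and Murty--Murty. If $E_1,E_2$ are non-CM elliptic curves over $\Q$ that are not geometrically isogenous, then for almost every prime $N$ some newform $f$ of weight $2$ and level $N$ gives $L(s,f\times E_1\times E_2)$ a simple central zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A triple product $L$-function with root number $-1$ vanishes at its centre, and the zero is expected to be simple almost always. We prove that simple zeros do occur in the balanced range, even when one or two of the three forms are prescribed.

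For even $k\geq2$ let $\cF_k(N)$ be the set of newforms $f(z)=\sum_n\lambda_f(n)n^{(k-1)/2}e(nz)$ of weight $k$ on $\Gamma_0(N)$ with $\lambda_f(1)=1$, where $e(z)=e^{2\pi iz}$. Put
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)},\qquad
(f,f)=\int_{\Gamma_0(N)\backslash\mathcal H}|f(z)|^2y^{k-2}\,dx\,dy .
\]
Fix even weights $k_1,k_2,k_3\geq2$ which are \emph{balanced}: each is less than the sum of the other two. With $K=k_1+k_2+k_3$ and $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$, set
\[
\gamma(s)=\Gamma_\CC\big(s+\tfrac{K-3}2\big)\prod_{i=1}^3\Gamma_\CC\big(s+\tfrac{K-1}2-k_i\big).
\]
Let $N$ be prime, and let $f,g,h$ be newforms of level $N$ and weights $k_1,k_2,k_3$. Write $\eta_f=\sqrt N\lambda_f(N)=\pm1$. The Euler product $L(s,f\times g\times h)$ of degree $8$ (see Section \ref{sec.L}) satisfies
\begin{equation}\label{FE}
\Lambda(s):=N^{5s/2}\gamma(s)L(s,f\times g\times h)=\varepsilon\Lambda(1-s),
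\qquad \varepsilon=\eta_f\eta_g\eta_h .
\end{equation}

\begin{Theorem}[Main Theorem]\label{main}
Let $N$ be prime. For every $h\in\cF_{k_3}(N)$,
\begin{multline*}
\sum_{\substack{f\in\cF_{k_1}(N),\ g\in\cF_{k_2}(N)\\ \varepsilon=-1}}
\omega_f\omega_g\,L'(\tfrac12,f\times g\times h)\\
=L(1,\Sym^2h)\Big(\frac52\log N+2\frac{L'}{L}(1,\Sym^2h)+\frac{\gamma'}{\gamma}(\tfrac12)\Big)
+O(N^{-1/10+\epsilon}).
\end{multline*}
The implied constant depends only on the weights and on $\epsilon$.
\end{Theorem}

\begin{remark}
1) The expression in large parentheses is at least $\frac12\log N-O(1)$, unconditionally and uniformly in $h$. See Lemma \ref{positive}.

2) We deduce the theorem from a formula for the average of $L(\frac12+\alpha,f\times g\times h)$, Theorem \ref{shifted}. For $\alpha=0$ and equal weights that average is known exactly, by Feigon and Whitehouse \cite{FW} in weight $2$ and by Guan \cite{Guan} in general. Those results rest on period formulas for the central value, which say nothing about the derivative when $\varepsilon=-1$.
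\end{remark}

\begin{Corollary}\label{cor.one}
Let $N$ be a prime which is sufficiently large in terms of the weights. For every $h\in\cF_{k_3}(N)$ there are $\gg_\epsilon N^{3/4-\epsilon}$ pairs $(f,g)\in\cF_{k_1}(N)\times\cF_{k_2}(N)$ such that $f,g,h$ are pairwise distinct and
\[
L(\tfrac12,f\times g\times h)=0,\qquad L'(\tfrac12,f\times g\times h)>0 .
\]
\end{Corollary}

Our second theorem fixes two of the forms and lets the level of the third vary. In this family the root number is always $-1$.

\begin{Theorem}\label{two}
Let $g,h$ be newforms of the same even weight, with trivial character and arbitrary levels. Assume that neither has complex multiplication and that $h$ is not a twist of $g$. There is a constant $c(g,h)>0$ such that, for $M\geq2$,
\[
\sum_{\substack{M<N\leq2M\\ N\text{ prime}}}
\Big|\sum_{f\in\cF_2(N)}\omega_f\,L'(\tfrac12,f\times g\times h)-c(g,h)\log N\Big|
\ll_{g,h}\frac{M}{\sqrt{\log M}} .
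\]
\end{Theorem}

\begin{Corollary}\label{cor.two}
Let $g,h$ be as in Theorem \ref{two}. For all but $O_{g,h}(M(\log M)^{-3/2})$ primes $N\leq M$ there is $f\in\cF_2(N)$ such that $L(s,f\times g\times h)$ has a simple zero at $s=\frac12$. This applies to the newforms of any two non-CM elliptic curves over $\Q$ which are not isogenous over $\overline\Q$.
\end{Corollary}

The varying level is prime throughout, and we do not obtain simple zeros for a positive proportion of the forms.

\subsection{The Gross--Kudla conjecture}

For three newforms of weight $2$ and the same square-free level with $\varepsilon=-1$, Gross and Kudla \cite{GK} conjectured that the central derivative is a period times the height of a modified diagonal cycle on the cube of a modular or Shimura curve. Yuan, Zhang and Zhang \cite{YZZ} formulated the conjecture for arbitrary levels. It is the analogue in codimension two of the Gross--Zagier formula.

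The Gross--Zagier formula is applied together with the theorem of Bump, Friedberg and Hoffstein \cite{BFH} and of Murty and Murty \cite{MM}, which provides quadratic twists with nonzero central derivative. Corollaries \ref{cor.one} and \ref{cor.two} are the corresponding statements for triple products. They do not assume the conjecture.

Buhler, Schoen and Top \cite{BST} studied $L$-functions of triple products of elliptic curves numerically. Huang and S\"odergren \cite{HS} recently evaluated the first moment of $L'(\frac12,\Sym^3f)$ in the weight aspect. That is a factor of degree $4$ in the degenerate case $f=g=h$. Blomer, Li and Miller \cite{BLM} proved the nonvanishing of central values on $\GL(4)\times\GL(2)$ in a family of Maass forms. We know of no earlier result giving infinitely many simple central zeros for balanced triples of non-CM forms of which no two are twists of each other.

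\subsection{Petersson's trace formula}\label{sec.petersson}

Let $N$ be prime, let $S(m,n;c)$ be the Kloosterman sum, and put
\[
\cK_k(m,n)=2\pi i^{-k}\sum_{c\geq1}\frac{S(m,n;Nc)}{Nc}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{Nc}\Big).
\]
Petersson's formula equates a spectral side and a geometric side:
\begin{equation}\label{petersson}
\sum_{f\in\cF_k(N)}\omega_f\lambda_f(m)\lambda_f(n)+\Delta^{\mathrm{old}}(m,n)=\delta(m,n)+\cK_k(m,n).
\end{equation}
Here $\delta$ is the Kronecker symbol. The term $\Delta^{\mathrm{old}}$ comes from forms of level one and vanishes if $k=2$. The explicit basis of oldforms in \cite[Section 2]{ILS} gives the following two facts.
\begin{itemize}
\item If $N\nmid mn$, then $\Delta^{\mathrm{old}}(m,n)=\sum_{f\in\cF_k(1)}\omega_f\lambda_f(m)\lambda_f(n)$ for certain weights $0\leq\omega_f\ll1/N$. For $f$ of level one, $\omega_f$ will always mean this weight.
\item If $N$ divides $mn$ exactly once, then $\Delta^{\mathrm{old}}(m,n)\ll\tau(m)\tau(n)/N$, where $\tau$ is the divisor function.
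\end{itemize}
We write $\cB_k=\cF_k(N)\cup\cF_k(1)$.

\subsection{Outline of the proof and of the paper}

The family in the Main Theorem has about $N^2$ members and conductor $N^5$. The usual approximate functional equation has length $N^{5/2}$. At that length even square-root cancellation in each of the two Petersson formulas leaves an error of size $N^{1/4}$. We therefore need cancellation from the coefficients of $h$, uniformly in its level.

Section \ref{sec.prelim} collects the tools and states the shifted form of the Main Theorem. In Section \ref{sec.explicit} we write the $L$-value as a sum of length $N^{18/5}$ plus $\varepsilon$ times a sum of length $N^{7/5}$. Shortening the sum that carries the root number is a familiar device; see for instance \cite{Luo}. Section \ref{sec.spectral} removes the short sum and the oldforms.

The long sum is treated in Section \ref{sec.geometric}. We open both Kloosterman sums and apply Voronoi summation to $h$. The resulting phase is homogeneous in the two Kloosterman variables, so the complete sums reduce to Ramanujan sums. A quadratic congruence modulo $N$ saves a further factor $N$. This handles every length below $N^4$.

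Section \ref{sec.example} spells out the case of weight $2$. Theorem \ref{two} is proved in Section \ref{sec.two}. There we obtain no power saving on the Kloosterman terms. As in \cite{MM,Petrow}, it is the logarithm produced by the derivative that makes the main term dominate. The corollaries are proved in Section \ref{sec.app}.

Implied constants may depend on $\epsilon$, on the weights, on the order of a derivative, and on the data declared fixed. They are uniform in $h$ except in Theorem \ref{two} and Corollary \ref{cor.two}. The prime $N$ is always large.

\section{Preliminaries}\label{sec.prelim}

\subsection{Newforms and Kloosterman sums}

We use Deligne's bound $|\lambda_f(n)|\leq\tau(n)$ freely. For $f\in\cF_k(N)$, the Rankin--Selberg formula and \cite{HL} give
\begin{equation}\label{weights}
\omega_f=\frac{2\pi^2}{(k-1)N\,L(1,\Sym^2f)},\qquad N^{-\epsilon}\ll L(1,\Sym^2f)\ll N^\epsilon .
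\end{equation}
The large sieve inequality \cite[Theorem 2]{DI} says that
\begin{equation}\label{sieve}
\sum_{f\in\cF_k(N)}\omega_f\Big|\sum_{n\leq Y}w_n\lambda_f(n)\Big|^2\ll\Big(1+\frac{Y^{1+\epsilon}}N\Big)\sum_{n\leq Y}|w_n|^2 .
\end{equation}
In particular $\sum_f\omega_f\ll1$. For integers $\nu\geq1$ and $j\geq0$ we have
\begin{equation}\label{bessel}
z^jJ_\nu^{(j)}(z)\ll z(1+z)^{j-3/2}\qquad(z>0).
\end{equation}

\begin{Lemma}\label{weil}
Fix $\ell\geq1$ prime to $N$. For all $m\geq1$,
\[
\cK_k(m,\ell)\ll m^{1/4}N^{-1}(mN)^\epsilon,\qquad
\cK_k(Nm,\ell)\ll m^{1/4}N^{-5/4}(mN)^\epsilon .
\]
If $N\nmid m$, then
\[
\sum_{f\in\cF_k(N)}\omega_f\eta_f\lambda_f(m)\lambda_f(\ell)\ll N^{-1/2}(1+m/N)^{1/4}(mN)^\epsilon .
\]
\end{Lemma}

\begin{proof}
The first bound follows from Weil's bound $S(m,\ell;c)\ll\tau(c)c^{1/2}$ and from $J_{k-1}(z)\ll\min(1,z)$. The sum $S(Nm,\ell;Nc)$ vanishes if $N\mid c$. Otherwise its factor modulo $N$ equals $-1$, so it is $O(\tau(c)c^{1/2})$. This gives the second bound. The third follows from the second and \eqref{petersson}, because $\eta_f\lambda_f(m)=\sqrt N\lambda_f(Nm)$.
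\end{proof}

\subsection{Voronoi summation}

\begin{Lemma}[{\cite[Theorem A.4]{KMV}}]\label{voronoi}
Let $h\in\cF_k(N)$, let $F\in C_c^\infty(0,\infty)$, and let $(u,q)=1$. Put $N_q=N/(N,q)$ and $Q=q\sqrt{N_q}$. Then
\[
\sum_n\lambda_h(n)e\Big(\frac{nu}q\Big)F(n)
=\frac{\kappa_q}{Q}\sum_n\lambda_h(n)e\Big(-\frac{n\overline{uN_q}}{q}\Big)\check F\Big(\frac n{Q^2}\Big),
\]
where $\check F(y)=2\pi\int_0^\infty F(x)J_{k-1}(4\pi\sqrt{xy})\,dx$. The bar is the inverse modulo $q$. The constant $\kappa_q$ has absolute value $1$ and does not depend on $u$.
\end{Lemma}

Suppose that $F$ is supported in $[Y,4Y]$ and that $F^{(j)}\ll B(Z/Y)^j$ for all $j$, with $Z\geq1$. Each integration by parts with $(z^{\nu+1}J_{\nu+1}(z))'=z^{\nu+1}J_\nu(z)$ gains a factor $Z/\sqrt{yY}$. Since $J_\nu(z)\ll(1+z)^{-1/2}$, we get
\begin{equation}\label{hankel}
\check F(y)\ll BY(1+yY)^{-1/4}(1+yY/Z^2)^{-3}.
\end{equation}

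\subsection{Denominators}

For $\theta\in\Q/\Z$ let $\den\theta$ be its order.

\begin{Lemma}\label{den}
(i) Let $\theta\in\Q/\Z$ and $(w,q)=1$, and let $\Phi\geq0$ be decreasing on $[0,\infty)$. Then
\[
\sum_{n\geq1}\frac{\Phi(n)}{\den(\theta+nw/q)}\leq\tau(q)\Big(\Phi(1)+\frac1q\int_0^\infty\Phi(x)\,dx\Big).
\]
(ii) Let $\xi_1,\xi_2$ be independent and uniformly distributed among the elements of $\Q/\Z$ of orders $D_1,D_2$. Put $D=\lcm(D_1,D_2)$. The mean of $1/\den(\xi_1+\xi_2)$ is at most $\tau(D)^2/D$. A prime $p\mid D$ fails to divide $\den(\xi_1+\xi_2)$ with probability at most $2/p$.
\end{Lemma}

\begin{proof}
(i) The sum of $1/\den$ over the coset $\theta+q^{-1}\Z/\Z$ is a product over primes. Let $p^\nu\,\|\,q$. If the $p$-primary part of $\theta$ has order at most $p^\nu$, the factor at $p$ is $\sum_{j\leq\nu}\varphi(p^j)p^{-j}\leq\nu+1$. Otherwise it is less than $1$. So the sum over the coset is at most $\tau(q)$. Now split the range of $n$ into blocks of length $q$.

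(ii) The primary parts are independent. Let $p^\nu\,\|\,D$ with $\nu\geq1$. The $p$-part of $\xi_1+\xi_2$ has order at most $p^j$ with probability at most $p^j/\varphi(p^\nu)\leq2p^{j-\nu}$. The case $j=0$ is the second claim. Summing over $j$, the factor at $p$ of the mean is at most $2(\nu+1)p^{-\nu}\leq(\nu+1)^2p^{-\nu}$.
\end{proof}

\subsection{$L$-functions and the shifted version of the Main Theorem}\label{sec.L}

For $x=u+u^{-1}$, $y=v+v^{-1}$ and $z=w+w^{-1}$ put
\[
L_p(s;x,y,z)=\prod_{\pm,\pm,\pm}(1-u^{\pm1}v^{\pm1}w^{\pm1}p^{-s})^{-1}.
\]
At a prime dividing none of the levels, the Euler factor of $L(s,f\times g\times h)$ is $L_p(s;\lambda_f(p),\lambda_g(p),\lambda_h(p))$. A superscript $(N)$ means that the factor at $N$ is removed.

Ramakrishnan \cite[Theorem M]{Ram} showed that $\Pi=\pi_g\boxtimes\pi_h$ is automorphic on $\GL(4)$, with the expected local factors. If $g,h$ are non-CM and are not twists of each other, then $\Pi$ is cuspidal. So the triple product is the Rankin--Selberg $L$-function of $\pi_f\times\Pi$. In each of the following cases it is entire and has gamma factor $\gamma(s)$. Its local parameters have absolute value at most $1$. For the conductors and signs see \cite{GK,BSP,Prasad}.
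\begin{enumerate}
\item[(a)] If $f,g,h$ all have level $N$, then \eqref{FE} holds and
\[
L_N(s,f\times g\times h)=(1-\varepsilon N^{-s-3/2})^{-1}(1-\varepsilon N^{-s-1/2})^{-2}.
\]
\item[(b)] If $h$ has level $N$, one of $f,g$ has level $1$, and the other has level $1$ or $N$, then the conductor is $N^4$.
\item[(c)] Let $g,h$ be as in Theorem \ref{two}, with levels prime to $N$, and let $f\in\cF_2(N)$. Then the conductor is $q_\Pi^2N^4$, where $q_\Pi$ is the conductor of $\Pi$. At each finite place one of the three representations is unramified, so the local sign is $+1$. The sign at infinity is $-1$, and hence so is the root number.
\end{enumerate}

Let $d\nu(x)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ be the Sato--Tate measure on $[-2,2]$. The polynomials defined by $U_j(u+u^{-1})=(u^{j+1}-u^{-j-1})/(u-u^{-1})$ are orthonormal for $\nu$, and $\lambda_f(p^j)=U_j(\lambda_f(p))$ at good primes. For a polynomial $P(x,y)$ set
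\[
I_P(\alpha)=\frac1{L_2(1+2\alpha,\Sym^2h)}\iint P(x,y)\,L_2(\tfrac12+\alpha;x,y,\lambda_h(2))\,d\nu(x)\,d\nu(y).
\]
This function is holomorphic and bounded in $\Re\alpha\geq-\frac13$, uniformly in $h$. Lemma \ref{series} below shows that $I_1=1$.

\begin{Theorem}[Main Theorem, shifted version]\label{shifted}
Fix a polynomial $P$. For $h\in\cF_{k_3}(N)$ and $|\alpha|\leq1/\log N$,
\begin{multline*}
\sum_{f\in\cF_{k_1}(N)}\sum_{g\in\cF_{k_2}(N)}\omega_f\omega_g\,P(\lambda_f(2),\lambda_g(2))\,L(\tfrac12+\alpha,f\times g\times h)\\
=L(1+2\alpha,\Sym^2h)\,I_P(\alpha)+O(N^{-1/10+\epsilon}).
\end{multline*}
\end{Theorem}

To pass to the derivative, multiply by $N^{5\alpha/2}\gamma(\frac12+\alpha)/\gamma(\frac12)$, which is bounded on the disc. By \eqref{FE}, each term on the left becomes an even function of $\alpha$ if $\varepsilon=1$. If $\varepsilon=-1$, the $L$-function vanishes at $\alpha=0$. Differentiating at $\alpha=0$ by Cauchy's formula gives
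\begin{multline}\label{derivative}
\sum_{\varepsilon=-1}\omega_f\omega_g\,P(\lambda_f(2),\lambda_g(2))\,L'(\tfrac12,f\times g\times h)\\
=L(1,\Sym^2h)\big(I_P(0)\,\mathcal L_h+I_P'(0)\big)+O(N^{-1/10+\epsilon}),
\end{multline}
where
\[
\mathcal L_h=\frac52\log N+2\frac{L'}{L}(1,\Sym^2h)+\frac{\gamma'}\gamma(\tfrac12).
\]
The case $P=1$ is Theorem \ref{main}.

The next three sections prove Theorem \ref{shifted}. By linearity we take $P=U_{j_1}(x)U_{j_2}(y)$. Then $P(\lambda_f(2),\lambda_g(2))=\lambda_f(\ell_1)\lambda_g(\ell_2)$ with $\ell_i=2^{j_i}$ fixed.

\section{Explicit Formulae for the $L$-Values}\label{sec.explicit}

\subsection{The Dirichlet series}

The following identity is the character form of the classical separation of variables for $\mathrm O(4)$ acting on pairs of vectors. We include a direct proof.

\begin{Lemma}\label{series}
With $t=p^{-s}$ and $z=w+w^{-1}$,
\begin{multline*}
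(1-w^2t^2)(1-t^2)(1-w^{-2}t^2)\,L_p(s;x,y,z)\\
=\sum_{\substack{n,i,j\geq0\\ \min(i,j)=0}}U_n(z)U_{n+2i}(x)U_{n+2j}(y)\,t^{n+2i+2j}.
\end{multline*}
\end{Lemma}

\begin{proof}
We may take $u,v$ generic and $t$ small. The left side equals
\[
\frac{(1-t^2)\big((1+t^2)^2-t^2z^2\big)}{\prod_\xi(1-\xi tz+\xi^2t^2)},\qquad \xi\in\{u^{\pm1}v^{\pm1}\}.
\]
As a function of $z$ it has four simple poles and vanishes at infinity. The pole belonging to $\xi=uv$ is at $w=(uvt)^{-1}$. Evaluating there, we find that the coefficient of $(1-uvtz+u^2v^2t^2)^{-1}$ in the partial fraction expansion is
\[
\frac{1-u^2v^2t^4}{(1-u^{-2})(1-v^{-2})(1-u^2t^2)(1-v^2t^2)}
=\frac{\sum_{\min(i,j)=0}(ut)^{2i}(vt)^{2j}}{(1-u^{-2})(1-v^{-2})}.
\]
The other three terms arise by inverting $u$ and $v$. Now expand
\[
(1-uvtz+u^2v^2t^2)^{-1}=\sum_nU_n(z)(uvt)^n,
\]
add the four terms, and use $u^m/(1-u^{-2})+u^{-m}/(1-u^2)=U_m(x)$.
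\end{proof}

Let $f\in\cB_{k_1}$ and $g\in\cB_{k_2}$. Write $L(s,\Sym^2h)=\sum_rb(r)r^{-s}$, so that $b(r)\ll r^\epsilon$. By the lemma, $L^{(N)}(s,f\times g\times h)=\sum_{N\nmid m}a(m)m^{-s}$ with
\begin{equation}\label{am}
a(m)=\sum_{\substack{n(d_1d_2r)^2=m\\ (d_1,d_2)=1}}b(r)\lambda_h(n)\lambda_f(nd_1^2)\lambda_g(nd_2^2).
\end{equation}

\begin{Lemma}\label{crude}
Let $g\in\cB_{k_2}$ and $Y\geq1$, and let $|w(m)|\leq1$. Then
\[
\sum_{f\in\cF_{k_1}(N)}\omega_f\Big|\sum_{m\leq Y,\ N\nmid m}\frac{a(m)w(m)}{\sqrt m}\Big|\ll(1+Y/N)^{1/2}Y^\epsilon .
\]
The same holds with the roles of $f$ and $g$ exchanged.
\end{Lemma}

\begin{proof}
Group the terms of \eqref{am} by $t=nd_1^2$. The inner sum becomes $\sum_{t\leq Y}w_t\lambda_f(t)$, with $w_t\ll t^{-1/2}Y^\epsilon$ independent of $f$. Apply the Cauchy--Schwarz inequality and \eqref{sieve}.
\end{proof}

\subsection{An unbalanced approximate functional equation}

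Put
\[
G_\alpha(u)=e^{u^2}\frac{\gamma(\frac12+\alpha+u)}{\gamma(\frac12+\alpha)},\qquad
V_\alpha(y)=\frac1{2\pi i}\int_{(2)}y^{-u}G_\alpha(u)\frac{du}u .
\]
Shifting the contour shows that $y^jV_\alpha^{(j)}(y)\ll_A(1+y)^{-A}$ for all $A\geq0$. Define
\begin{equation}\label{Sdef}
\begin{split}
S_\alpha(Y)&=\sum_{N\nmid m}\frac{a(m)}{m^{1/2+\alpha}}V_\alpha\Big(\frac mY\Big)\\
&=\frac1{2\pi i}\int_{(2)}L^{(N)}(\tfrac12+\alpha+u,f\times g\times h)\,Y^uG_\alpha(u)\frac{du}u .
\end{split}
\end{equation}
We only use $Y\leq N^4$. Then the terms $m>YN^\epsilon$ are negligible, and $m^{-\alpha}\ll1$ in the others. From now on
\[
X=N^{18/5},\qquad X'=N^{7/5},\qquad\text{so that}\quad XX'=N^5 .
\]

Suppose that $f$ and $g$ have level $N$. Integrate $\Lambda(\frac12+\alpha+u)(XN^{-5/2})^ue^{u^2}/u$ over $\Re u=2$, move the line to $\Re u=-2$, and apply \eqref{FE}. Writing $L_N(s,f\times g\times h)=\sum_j\rho_jN^{-js}$, we obtain
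\begin{multline}\label{AFE}
L(\tfrac12+\alpha,f\times g\times h)=\sum_{j\geq0}\frac{\rho_j}{N^{j(1/2+\alpha)}}S_\alpha\Big(\frac X{N^j}\Big)\\
+\varepsilon N^{-5\alpha}\frac{\gamma(\frac12-\alpha)}{\gamma(\frac12+\alpha)}
\sum_{j\geq0}\frac{\rho_j}{N^{j(1/2-\alpha)}}S_{-\alpha}\Big(\frac{X'}{N^j}\Big).
\end{multline}
Here $\rho_0=1$ and $|\rho_j|\leq(j+1)^2N^{-j/2}$.

\section{Spectral Side of the Trace Formula}\label{sec.spectral}

The quantity that we compute in two ways is
\[
\mathcal I=\sum_{f\in\cB_{k_1}}\sum_{g\in\cB_{k_2}}\omega_f\omega_g\lambda_f(\ell_1)\lambda_g(\ell_2)\,S_\alpha(X).
\]

\begin{Theorem}[Main Theorem, spectral side]\label{spectral}
The left side of Theorem \ref{shifted} equals $\mathcal I+O(N^{-1/10+\epsilon})$.
\end{Theorem}

We insert \eqref{AFE} and estimate three kinds of terms.

\subsection{The Euler factor at $N$}

By Lemma \ref{crude}, the terms with $j\geq1$ contribute
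\[
\ll N^\epsilon\sum_{j\geq1}(j+1)^2(e/N)^j(1+X/N^{j+1})^{1/2}\ll X^{1/2}N^{-2+\epsilon}=N^{-1/5+\epsilon}.
\]

\subsection{The root number}

Consider the term $j=0$ in the second line of \eqref{AFE}. Since $\varepsilon=\eta_f\eta_g\eta_h$, formula \eqref{am} separates the averages over $f$ and over $g$. Both $nd_1^2$ and $nd_2^2$ are at most $m\leq X'N^\epsilon$. By the last bound of Lemma \ref{weil}, each average is $O(N^{-1/2+\epsilon}(X'/N)^{1/4})$. Summing trivially over $m$ gives
\[
\ll X'^{1/2}N^{-1+\epsilon}(X'/N)^{1/2}=N^{-1/10+\epsilon}.
\]

\subsection{Oldforms}

It remains to bound the part of $\mathcal I$ in which $f$ or $g$ has level one. Move the contour in \eqref{Sdef} to $\Re u=2/\log N$. On this line $X^u\ll1$, $1/u\ll\log N$ and $L^{(N)}\ll|L|$. By Section \ref{sec.L}(b) the conductor is $N^4$.

If both forms have level one, then $\omega_f\omega_g\ll N^{-2}$. The convexity bound gives a contribution $O(N^{-1+\epsilon})$.

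Now suppose that $g$ has level one and $f$ has level $N$; the other case is symmetric. The standard approximate functional equation \cite[Theorem 5.3]{IK} bounds the $L$-value by two sums of effective length $(N^2(1+|u|)^4)^{1+\epsilon}$, with cut-off functions independent of $f$. Separate the power of $N$ in the summation variable and apply Lemma \ref{crude}. This gives
\[
\sum_{f\in\cF_{k_1}(N)}\omega_f|L(\tfrac12+\alpha+u,f\times g\times h)|\ll N^{1/2+\epsilon}(1+|u|)^3 .
\]
Since $\omega_g\ll1/N$, the contribution is $O(N^{-1/2+\epsilon})$. This proves Theorem \ref{spectral}.

\section{Geometric Side of the Trace Formula}\label{sec.geometric}

By \eqref{am} and two applications of \eqref{petersson},
\begin{equation}\label{geom}
\mathcal I=\sum_{n,d_1,d_2,r}\frac{b(r)\lambda_h(n)}{m^{1/2+\alpha}}V_\alpha\Big(\frac mX\Big)
\prod_{i=1}^2\Big(\delta(nd_i^2,\ell_i)+\cK_{k_i}(nd_i^2,\ell_i)\Big).
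\end{equation}
Here $m=n(d_1d_2r)^2$ is prime to $N$, and $(d_1,d_2)=1$. Multiply out, and write $\mathcal I=\mathcal I_0+\mathcal I_1+\mathcal I_2$ according to the number of factors $\cK$.

\begin{Theorem}[Main Theorem, geometric side]\label{geometric}
We have
\[
\mathcal I_0=L(1+2\alpha,\Sym^2h)I_P(\alpha)+O(N^{-2/5+\epsilon}),\quad
\mathcal I_1\ll N^{-1/10+\epsilon},\quad
\mathcal I_2\ll N^{-1/5+\epsilon}.
\]
\end{Theorem}

Theorem \ref{shifted} follows from Theorems \ref{spectral} and \ref{geometric}.

\subsection{Terms with a diagonal factor}

The conditions $nd_i^2=\ell_i$ pick out one coefficient in Lemma \ref{series}. It is that of $U_{j_1}(x)U_{j_2}(y)$ at $p=2$, and that of $U_0(x)U_0(y)$ at the other primes. By orthonormality,
\[
\mathcal I_0=\frac1{2\pi i}\int_{(2)}L^{(N)}(1+2\alpha+2u,\Sym^2h)\,I_P(\alpha+u)\,X^uG_\alpha(u)\frac{du}u .
\]
The function $L(s,\Sym^2h)$ is entire \cite{Shimura}. Its conductor is $N^2$, and its factor at $N$ is $(1-N^{-s-1})^{-1}$. Move the contour to $\Re u=-\frac14$. The residue at $u=0$ is the stated main term up to $O(N^{-2+\epsilon})$. By convexity the new integral is $O(N^{1/2+\epsilon}X^{-1/4})=O(N^{-2/5+\epsilon})$.

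In $\mathcal I_1$, suppose that $nd_1^2=\ell_1$; the other term is symmetric. Then $n$ and $d_1$ are bounded. By Lemma \ref{weil} the contribution is
\[
\ll N^{-1+\epsilon}\sum_{d_2r\leq X^{1/2}N^\epsilon}\frac{d_2^{1/2}}{d_2r}\ll X^{1/4}N^{-1+\epsilon}=N^{-1/10+\epsilon}.
\]

\subsection{Terms with two Kloosterman factors}

The heart of the proof is the following estimate.

\begin{Proposition}\label{key}
Let $\Psi$ be smooth and supported in $[1,4]$, with $\Psi^{(j)}\ll1$ for each $j$. Let $Y\geq\frac14$, and let $a_1,a_2$ be positive integers prime to $N$ with $a_iY\leq N^4$. Then
\[
\sum_{n\geq1}\frac{\lambda_h(n)}{\sqrt n}\Psi\Big(\frac nY\Big)\cK_{k_1}(a_1n,\ell_1)\,\cK_{k_2}(a_2n,\ell_2)
\ll(a_1a_2Y)^{1/2}N^{-2+\epsilon}.
\]
\end{Proposition}

We first deduce the bound for $\mathcal I_2$. Add to $\mathcal I_2$ the terms with $N\mid n$. In these terms $\lambda_h(n)\ll N^{-1/2+\epsilon}$, and each factor $\cK$ is $O((X/N)^{1/4}N^{-5/4+\epsilon})$ by Lemma \ref{weil}. The sum of $m^{-1/2}$ over them is $O(X^{1/2}N^{-1+\epsilon})$. So they total $O(XN^{-9/2+\epsilon})$, which is admissible.

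Now apply a smooth dyadic partition of unity to $n$. The pieces that matter have $Y\leq XN^\epsilon(d_1d_2r)^{-2}$. Proposition \ref{key} with $a_i=d_i^2$ gives
\[
\mathcal I_2\ll N^\epsilon\sum_{d_1,d_2,r\leq N^2}\frac1{d_1d_2r}\cdot\frac{X^{1/2}}{rN^2}\ll N^{-1/5+\epsilon}.
\]
The rest of this section proves the proposition.

\subsection{Reduction to Ramanujan sums}

Open the two factors $\cK$, with moduli $C_i=Nc_i$. By Weil's bound and $J_{k-1}(z)\ll z$, the terms with $\max(c_1,c_2)>N^{100}$ are negligible. It suffices to bound $\sum_{c_1,c_2\leq N^{100}}|T(c_1,c_2)|$, where
\begin{gather*}
T(c_1,c_2)=\frac1{C_1C_2}\sum_n\lambda_h(n)F(n)\,S(a_1n,\ell_1;C_1)\,S(a_2n,\ell_2;C_2),\\
F(y)=y^{-1/2}\Psi(y/Y)\prod_{i=1}^2J_{k_i-1}\big(z_i\sqrt{y/Y}\big),\qquad
z_i=\frac{4\pi\sqrt{a_i\ell_iY}}{C_i}.
\end{gather*}
Put
\[
Z=1+z_1+z_2,\qquad W=\prod_{i=1}^2z_i(1+z_i)^{-3/2}.
\]
By \eqref{bessel}, $F^{(j)}\ll Y^{-1/2}W(Z/Y)^j$.

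Open the Kloosterman sums, with variables $x_i\in(\Z/C_i\Z)^\times$. Write $\EE$ for the mean over $(x_1,x_2)$. In $\Q/\Z$ set
\[
\xi=\frac{a_1x_1}{C_1}+\frac{a_2x_2}{C_2}=\frac uq\quad\text{with }(u,q)=1,\qquad
\theta=\frac{\ell_1\overline{x_1}}{C_1}+\frac{\ell_2\overline{x_2}}{C_2}.
\]
With $Q=q\sqrt{N_q}$, Lemma \ref{voronoi} gives
\[
|T(c_1,c_2)|\leq\Big|\EE\,\frac{\kappa_q}Q\sum_n\lambda_h(n)e(\beta_n)\check F\Big(\frac n{Q^2}\Big)\Big|,
\qquad\beta_n=\theta-\frac{n\overline{uN_q}}q .
\]

Replace $(x_1,x_2)$ by $(vx_1,vx_2)$, where $v$ is a unit modulo $C_1C_2$. This preserves $q$ and replaces $\beta_n$ by $\overline v\beta_n$. The mean of $e(\overline v\beta_n)$ over $v$ is $\mu(d)/\varphi(d)$, where $d=\den\beta_n\leq N^{202}$. This is $O(N^\epsilon/d)$. By \eqref{hankel} and Deligne's bound we get
\begin{equation}\label{Tbound}
T(c_1,c_2)\ll N^\epsilon Y^{1/2}W\,\EE\,\sigma,\qquad
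\sigma=\frac1Q\sum_{n\geq1}\frac{\Phi_Q(n)}{\den\beta_n},
\end{equation}
where
\[
\Phi_Q(x)=\Big(1+\frac{xY}{Q^2}\Big)^{-1/4}\Big(1+\frac{xY}{Q^2Z^2}\Big)^{-2}.
\]
This function is decreasing and satisfies
\begin{equation}\label{Phi}
\int_0^\infty\Phi_Q(x)\,dx\ll\frac{Q^2Z^{3/2}}Y,\qquad
\Phi_Q(1)\leq\min\Big(1,\frac{QZ^{1/2}}{Y^{1/2}}\Big).
\end{equation}
For the last inequality, bound the two factors by $(Y/Q^2)^{-1/4}$ and $(Y/Q^2Z^2)^{-1/4}$.

\subsection{Local calculation at $N$}

Let $D_i=C_i/(a_i,C_i)$. This is the order of $a_ix_i/C_i$, and it contains the same power of $N$ as $C_i$. Put $D^*=\lcm(N^2,D_1,D_2)$. Call $(c_1,c_2)$ \emph{special} if
\[
N\nmid c_1c_2\quad\text{and}\quad a_1\ell_1c_2^2\equiv a_2\ell_2c_1^2\pmod N .
\]

\begin{Lemma}\label{local}
We have
\[
\EE\,\sigma\ll N^\epsilon\Big(\frac{Z^{3/2}}Y+\frac1{D^*}+\mathbf 1_{\mathrm{special}}\frac{Z^{1/2}}{NY^{1/2}}\Big).
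\]
\end{Lemma}

\begin{proof}
Suppose first that $N\mid c_1c_2$, so that $D^*=\lcm(D_1,D_2)$. Lemma \ref{den}(i) and \eqref{Phi} give
\[
\sigma\ll N^\epsilon\big(1/q+\sqrt{N_q}\,Z^{3/2}/Y\big).
\]
By Lemma \ref{den}(ii), $\EE(1/q)\ll N^\epsilon/D^*$ and $\EE\sqrt{N_q}\ll1$. This proves the lemma in this case.

Now let $N\nmid c_1c_2$. The residues $x_i\bmod N$ are independent of the residues $x_i\bmod c_i$. The $N$-primary parts of $\xi$ and $\theta$ are $A/N$ and $B/N$, where
\[
A\equiv a_1x_1\overline{c_1}+a_2x_2\overline{c_2},\qquad
B\equiv\ell_1\overline{x_1c_1}+\ell_2\overline{x_2c_2}\pmod N .
\]
Their prime-to-$N$ parts, say $u'/q'$ in lowest terms and $\theta'$, depend only on the $x_i\bmod c_i$. By Lemma \ref{den}(ii),
\begin{equation}\label{qprime}
\EE(1/q')\ll N^{2+\epsilon}/D^* .
\end{equation}

\emph{Terms with $A\not\equiv0$.} Here $Q=q=Nq'$, and
\[
\beta_n=\frac{B-n\overline{Aq'^2}}N+\Big(\theta'-\frac{n\overline{u'N^2}}{q'}\Big).
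\]
The first summand vanishes exactly when $ABq'^2\equiv n\pmod N$. With $t=x_1\overline{x_2}$,
\[
AB\equiv a_1\ell_1\overline{c_1}^{\,2}+a_2\ell_2\overline{c_2}^{\,2}
+\overline{c_1c_2}\,(a_1\ell_2t+a_2\ell_1\overline t).
\]
For given $n$ and $q'$, the congruence therefore has at most two solutions $t$. Hence the reciprocal of the $N$-part of $\den\beta_n$ has mean $O(1/N)$ over the $x_i\bmod N$. The second summand of $\beta_n$ does not involve these residues. Apply Lemma \ref{den}(i) to it, with modulus $q'$. By \eqref{Phi} and \eqref{qprime}, these terms contribute
\[
\ll N^\epsilon\,\EE\,\frac1N\cdot\frac1{Nq'}\Big(1+\frac{N^2q'Z^{3/2}}Y\Big)
\ll N^\epsilon\Big(\frac1{D^*}+\frac{Z^{3/2}}Y\Big).
\]

\emph{Terms with $A\equiv0$.} This event has probability $1/(N-1)$. Here $q=q'$ and $Q=q'\sqrt N$. The $N$-primary part of $\beta_n$ is $B/N$ for every $n$. Given $A\equiv0$, we have $B\equiv0$ exactly when $(c_1,c_2)$ is special. We apply Lemma \ref{den}(i) to the prime-to-$N$ part of $\beta_n$ and use \eqref{Phi}. If the pair is not special, this gives
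\[
\sigma\ll N^{-1+\epsilon}\big(1/q'+\sqrt N Z^{3/2}/Y\big).
\]
If it is special, the second bound for $\Phi_Q(1)$ gives
\[
\sigma\ll N^\epsilon\big(Z^{1/2}Y^{-1/2}+\sqrt N Z^{3/2}/Y\big).
\]
Multiplying by $1/(N-1)$ and using \eqref{qprime} completes the proof.
\end{proof}

\subsection{Summation over the moduli}

Since $Z\leq(1+z_1)(1+z_2)$, Lemma \ref{local} and \eqref{Tbound} give
\[
T(c_1,c_2)\ll N^\epsilon\Big(\frac{z_1z_2}{Y^{1/2}}+\frac{Y^{1/2}}{D^*}
+\mathbf 1_{\mathrm{special}}\frac{z_1\min(1,z_2)}N\Big).
\]
We sum each term over $c_1,c_2\leq N^{100}$.

We have $\sum_{c_i}z_i\ll(a_iY)^{1/2}N^{-1}\log N$. So the first term contributes $O((a_1a_2Y)^{1/2}N^{-2+\epsilon})$.

The integer $D^*$ is a multiple of $N^2$ and is at most $N^{204}$. Each value arises from $O(N^\epsilon)$ pairs, because $C_i\mid a_iD^*$. So the second term contributes $O(Y^{1/2}N^{-2+\epsilon})$.

In a special pair, $c_1$ confines $c_2$ to at most two classes modulo $N$. The hypothesis $a_2Y\leq N^4$ gives $z_2\ll N/c_2$, so the sum of $\min(1,z_2)$ over these classes is $O(\log N)$. Thus the third term contributes $O((a_1Y)^{1/2}N^{-2+\epsilon})$.

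This proves Proposition \ref{key}, and with it Theorems \ref{geometric}, \ref{shifted} and \ref{main}.

\section{The Example of Weight 2}\label{sec.example}

Take $k_1=k_2=k_3=2$, the setting of \cite{GK}. Then
\[
\gamma(s)=\Gamma_\CC(s+\tfrac32)\Gamma_\CC(s+\tfrac12)^3,\qquad
\frac{\gamma'}{\gamma}(\tfrac12)=1-4\gamma_0-4\log2\pi,
\]
where $\gamma_0$ is Euler's constant. By \eqref{weights}, $L(1,\Sym^2h)=8\pi^3(h,h)/N$. Dividing the Main Theorem by this value gives the following.

\begin{Example}
For $N$ prime and every $h\in\cF_2(N)$,
\begin{multline*}
\frac N{2^7\pi^5}\sum_{\substack{f,g\in\cF_2(N)\\ \varepsilon=-1}}\frac{L'(\frac12,f\times g\times h)}{(f,f)(g,g)(h,h)}\\
=\frac52\log N+2\frac{L'}L(1,\Sym^2h)+1-4\gamma_0-4\log2\pi+O(N^{-1/10+\epsilon}).
\end{multline*}
\end{Example}

\section{Sum over One Form}\label{sec.two}

We now prove Theorem \ref{two}. The weights are $(2,k,k)$, and implied constants may depend on $g$ and $h$. We may assume that $M$ exceeds the levels of $g$ and $h$. The letter $N$ denotes a prime in $(M,2M]$.

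\subsection{The spectral side}

The representation $\Pi=\pi_g\boxtimes\pi_h$ is cuspidal. Write $L_p(s,\Pi)=\prod_{i=1}^4(1-\alpha_ip^{-s})^{-1}$. The $\alpha_i$ satisfy $|\alpha_i|\leq1$ and are permuted by complex conjugation. Some may vanish at bad primes. Define $A(n,r)$ multiplicatively, by letting $A(p^a,p^b)$ be the Schur polynomial $s_{(a+b,b)}(\alpha_1,\dots,\alpha_4)$. Then $A(n,r)\ll(nr)^\epsilon$, and Cauchy's identity gives
\[
L(s,f\times g\times h)=\sum_{n\geq1}\sum_{N\nmid r}\frac{A(n,r)\lambda_f(n)}{(nr^2)^s}\qquad(f\in\cF_2(N)).
\]

Since $L(s,\Pi\times\widetilde\Pi)$ has a simple pole at $s=1$, we have the Rankin--Selberg bound $\sum_{n\leq Y}|A(n,1)|^2\ll Y$. Splitting off the part $n_1$ of $n$ composed of primes dividing $r$, we get
\begin{equation}\label{RS}
\sum_{n\leq Y}|A(n,r)|^2\ll Y\sum_{n_1\mid r^\infty}\frac{|A(n_1,r)|^2}{n_1}\ll Yr^\epsilon .
\end{equation}

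The root number is $-1$ by Section \ref{sec.L}(c). The functional equation therefore gives
\[
L'(\tfrac12,f\times g\times h)=2\sum_{n,r\geq1}\frac{A(n,r)\lambda_f(n)}{r\sqrt n}V\Big(\frac{nr^2}{q_\Pi N^2}\Big)+O(N^{-1+\epsilon}),
\]
where
\[
V(y)=\frac1{2\pi i}\int_{(2)}y^{-u}G_0(u)\frac{du}{u^2},\qquad
y^jV^{(j)}(y)\ll_Ay^{-1/8}(1+y)^{-A}.
\]
The error term accounts for the added terms with $N\mid r$. There are no oldforms in weight $2$, so \eqref{petersson} yields
\[
\sum_{f\in\cF_2(N)}\omega_fL'(\tfrac12,f\times g\times h)=\mathcal D_N+\mathcal E_N+O(N^{-1+\epsilon}).
\]
Here $\mathcal D_N$ comes from $\delta(n,1)$ and $\mathcal E_N$ from $\cK_2(n,1)$.

\subsection{The diagonal term}

The Pl\"ucker relation for $2$-planes in $4$-space gives
\[
D(s):=\sum_r\frac{A(1,r)}{r^s}=\prod_p\frac{1-\alpha_1\alpha_2\alpha_3\alpha_4p^{-2s}}{\prod_{i<j}(1-\alpha_i\alpha_jp^{-s})}.
\]
Thus $D(s)$ is $L(s,\Sym^2g)L(s,\Sym^2h)/\zeta(2s)$ times finitely many local factors. These factors are holomorphic in $\Re s>0$ and positive for real $s>0$. So $D(s)$ is holomorphic and polynomially bounded in $\Re s\geq\frac34$, and $D(1)>0$. Moving the contour to $\Re u=-\frac18$, we get
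\[
\mathcal D_N=\frac2{2\pi i}\int_{(2)}D(1+2u)(q_\Pi N^2)^uG_0(u)\frac{du}{u^2}=4D(1)\log N+O(1).
\]
We take $c(g,h)=4D(1)$.

\subsection{The Kloosterman terms}

It remains to show that
\begin{equation}\label{goal}
\sum_N\vartheta_N\mathcal E_N\ll M(\log M)^{-1/2}\qquad\text{whenever }|\vartheta_N|\leq1 .
\end{equation}
By Weil's bound, the terms with $N\mid c$ contribute $O(\sqrt n\,N^{-3+\epsilon})$ to $\cK_2(n,1)$. They contribute $O(N^{-1+\epsilon})$ to $\mathcal E_N$, and we discard them.

Apply a smooth dyadic partition of unity $\Psi(n/Y)$ to $n$, with $\Psi$ supported in $[1,4]$. Fix $r$, $c$ and $Y$, and put $y=Yr^2/M^2$. Write $c=c'c''$ with $c'$ square-free, $c''$ square-full and $(c',c'')=1$. Define
\begin{gather*}
F_N(x)=\Psi\Big(\frac xY\Big)V\Big(\frac{xr^2}{q_\Pi N^2}\Big)J_1\Big(\frac{4\pi\sqrt x}{Nc}\Big),\\
H(n)=\sum_{N\nmid c}\vartheta_N\frac{S(n,1;Nc)}{Nc}F_N(n).
\end{gather*}
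The argument of $J_1$ is $O(\sqrt y/(rc))$. By \eqref{bessel} and the rapid decay of $V$,
\[
F_N^{(j)}\ll BY^{-j},\qquad B=(rc)^{-1}y^{3/8}(1+y)^{-2}.
\]

\begin{Lemma}\label{meansquare}
We have $\displaystyle\sum_n|H(n)|^2\ll\frac{M^2B^2(1+y)}{c'^{2/5}\log M}$.
\end{Lemma}

\begin{proof}
Expand the square as a sum over primes $N_1,N_2$. By Weil's bound and $\sum_N1/N\ll1/\log M$, the terms $N_1=N_2$ contribute $O(YB^2\tau(c)^2/(c\log M))$. This is admissible because $Y\leq yM^2$.

For $N_1\neq N_2$ put $C=N_1N_2c$. Poisson summation gives
\[
\sum_nS(n,1;N_1c)S(n,1;N_2c)F_{N_1}(n)F_{N_2}(n)
\ll YB^2\sum_{j\in\Z}|\mathcal C(j)|\Big(1+\frac{Y|j|}C\Big)^{-2},
\]
where
\[
\mathcal C(j)=\sum_{\substack{x_i\in(\Z/N_ic\Z)^\times\\ x_1N_2+x_2N_1\equiv j\ (C)}}
e\Big(\frac{\overline{x_1}}{N_1c}+\frac{\overline{x_2}}{N_2c}\Big).
\]
This sum is empty for $j=0$. In general it factors over the primes dividing $C$. The factors at $N_1$ and $N_2$ have at most one term. The factor at $p^\nu\,\|\,c$ has at most $p^\nu$ terms.

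If $p\mid c'$ and $p\nmid j$, the factor at $p$ has the form
\[
\sum_{x\not\equiv0,j\ (p)}e\Big(\frac{a\overline x+b\,\overline{(j-x)}}p\Big),\qquad p\nmid ab .
\]
The substitution $x=j/(1+t)$ turns it into a root of unity times a Kloosterman sum with the term $t=-1$ omitted. So it is at most $3\sqrt p$ in absolute value. Therefore
\[
\mathcal C(j)\ll c\,c'^{-1/2+\epsilon}(j,c')^{1/2}.
\]
Summing over $j\neq0$ bounds the sum over $n$ by $B^2Cc\,c'^{-1/2+\epsilon}$. Divide by $N_1N_2c^2=Cc$ and sum over $N_1,N_2$. The result is $O(B^2c'^{-1/2+\epsilon}M^2/\log^2M)$, which is also admissible.
\end{proof}

By the Cauchy--Schwarz inequality, \eqref{RS} and Lemma \ref{meansquare},
\[
\sum_n\frac{|A(n,r)H(n)|}{r\sqrt n}
\ll\frac M{\sqrt{\log M}}\cdot\frac1{r^{2-\epsilon}}\cdot\frac1{c'^{6/5}c''}\cdot\frac{y^{3/8}}{(1+y)^{3/2}} .
\]
The sum of the last factor over dyadic $Y$ is bounded. The sums over $r$, over $c'$ and over square-full $c''$ converge. This proves \eqref{goal} and Theorem \ref{two}.

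\section{Applications}\label{sec.app}

\subsection{Simple zeros with one form fixed}

\begin{Lemma}\label{positive}
For every $h\in\cF_{k_3}(N)$ we have $\mathcal L_h\geq\frac12\log N-O(1)$.
\end{Lemma}

\begin{proof}
The completed function $N^sL_\infty(s,\Sym^2h)L(s,\Sym^2h)$ is entire of order $1$. It is real on the real axis and invariant under $s\mapsto1-s$. Its zeros $\rho$ satisfy $\Re\rho\leq1$. By Hadamard's factorization, its logarithmic derivative at $s=1$ is $\sum_\rho\Re\frac1{1-\rho}\geq0$. Hence $\frac{L'}L(1,\Sym^2h)\geq-\log N-O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.one}]
Let $z=\lambda_h(2)\in[-2,2]$, and take
\[
P(x,y)=(x-y)^2(x-z)^2(y-z)^2 .
\]
Its coefficients are bounded, so by linearity \eqref{derivative} holds uniformly in $h$. On $[-2,2]^3$ we have $L_2(\frac12;x,y,z)\geq(1+2^{-1/2})^{-8}$. Also $0<L_2(1,\Sym^2h)\leq8$. By compactness $I_P(0)\gg1$, while $I_P'(0)\ll1$. Lemma \ref{positive} and \eqref{weights} now give, for large $N$,
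\[
\sum_{\varepsilon=-1}\omega_f\omega_g\,P(\lambda_f(2),\lambda_g(2))\,L'(\tfrac12,f\times g\times h)\gg N^{-\epsilon}.
\]
The convexity bound is $L'(\frac12,f\times g\times h)\ll N^{5/4+\epsilon}$, and $\omega_f\omega_g\ll N^{-2+\epsilon}$. So each term is $O(N^{-3/4+\epsilon})$, and $\gg N^{3/4-\epsilon}$ terms are positive.

Consider a positive term. Its central value is zero because $\varepsilon=-1$. Its derivative is positive because $P\geq0$. The forms $f,g,h$ are pairwise distinct because $P(\lambda_f(2),\lambda_g(2))\neq0$.
\end{proof}

\subsection{Simple zeros with two forms fixed}

\begin{proof}[Proof of Corollary \ref{cor.two}]
Let $M$ be large, and let $N\in(M,2M]$ be a prime for which no $f\in\cF_2(N)$ gives a simple zero. All central values in this family vanish, so all central derivatives vanish too. Then $N$ contributes at least $c(g,h)\log M$ to the sum in Theorem \ref{two}. Hence there are $O(M(\log M)^{-3/2})$ such primes. Summing over dyadic intervals proves the first assertion.

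Elliptic curves over $\Q$ are modular, and non-CM curves give non-CM newforms. Suppose that two such newforms are twists of each other. Both have trivial character, so the twisting character is trivial or quadratic. By Faltings' isogeny theorem the curves are then isogenous over $\overline\Q$. This proves the second assertion.
\end{proof}

\end{document}
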